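\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}

\begin{document}

\title{Riesz transform and Poincar\'e inequalities\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auscher and Coulhon proved that doubling and the $L^2$ Poincar\'e inequality make the Riesz transform bounded on $L^p$ for $2<p<2+\ep$. We show that, on a manifold quasi-isometric to a product of such manifolds, both $\ep$ and the bound can be taken independent of the number of factors. The main step needs no geometric assumption: for $1<p<\infty$, the $L^p$ norm of the Riesz transform on any product of complete manifolds is at most $C_p$ times the largest of its norms on the factors.

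\medskip
{\bf MSC numbers 2020:} 58J35, 42B20
\end{abstract}

\tableofcontents

\section*{Introduction}

By a manifold we mean a complete connected Riemannian manifold $M$ with a measure $\mu$ of smooth positive density, for example the Riemannian measure. Functions are real-valued, and $\|\cdot\|_p$ is the $L^p(\mu)$ norm of a function or of a vector field. The Laplacian $\Delta\ge0$ is the self-adjoint operator associated with the form $\|\nabla f\|_2^2$. The Riesz transform $\nabla\Delta^{-1/2}$, taken to be zero on $\ker\Delta$, is a contraction on $L^2$. We write $r_p(M)\le\infty$ for the best constant in
$$
\|\nabla\Delta^{-1/2}F\|_p\le r_p(M)\|F\|_p,\qquad F\in L^2\cap L^p, \eqno(R_p)
$$
and say that $(R_p)$ holds when it is finite. By duality, $(R_p)$ and $(R_{p'})$ together give
$$
C^{-1}\|\Delta^{1/2}f\|_p\le\|\nabla f\|_p\le C\|\Delta^{1/2}f\|_p,\qquad f\in C_0^\infty(M). \eqno(E_p)
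$$
Throughout, $C_p$ stands for a constant depending on $p$ alone.

For $p<2$, Chen, Jiang, Li and Li recently removed all the hypotheses from the theorem of Coulhon and Duong \cite{CD}.

\begin{theo}[{\cite[Corollary 1.2 and Theorem 5.1]{CJLL}}]\label{below}
Every manifold satisfies $r_p(M)\le C_p$ for $1<p\le2$.
\end{theo}

For $p>2$ geometry matters, since $(R_p)$ may fail for all such $p$ \cite{CD}. Consider the doubling property and the Poincar\'e inequality, required for all balls $B$ of radius $r$ and all smooth $f$, with $f_B$ the mean of $f$ on $B$:
$$
\mu(2B)\le C_D\,\mu(B), \eqno(D)
$$
$$
\int_B|f-f_B|^2\,d\mu\le C_P\,r^2\int_B|\nabla f|^2\,d\mu. \eqno(P_2)
$$

\begin{theo}[{\cite[Theorem 0.4]{AC}}]\label{AC}
Let $M$ be a non-compact manifold, with its Riemannian measure, satisfying $(D)$ and $(P_2)$. There is $\ep_0>0$ such that $(R_p)$ holds for $2<p<2+\ep_0$. Here $\ep_0$ depends only on $C_D,C_P$, and the bound only on $p,C_D,C_P$.\footnote{This dependence is not part of the statement in \cite{AC}, but the proof gives it: the Gaussian bounds, the theorem of Keith and Zhong \cite{KZ} and Gehring's lemma are all quantitative. Independence of $N$ in Theorem \ref{main} does not require this remark if the factors come from a fixed finite list.}
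\end{theo}

Under the same assumptions, the exact range of $p$ is described by gradient estimates for the heat semigroup or for harmonic functions \cite{ACDH,CJKS}. All these results involve $C_D$, which is at least $2^{\dim M}$, so they give nothing uniform in high dimension. In view of Theorem \ref{below}, one would most like to eliminate $C_D$ from Theorem \ref{AC}. This cannot be done.

\begin{pro}\label{counter}
For every $p>2$ there is a non-compact manifold which, with its Riemannian measure, satisfies $(D)$, satisfies $(P_2)$ with $C_P=1$, and does not satisfy $(R_p)$.
\end{pro}

Our main result is that the growth of $C_D$ caused by taking products is harmless. Say that $(M,g',\mu')$ is $\Lambda$-quasi-isometric to $(M,g,\mu)$ if
$$
\Lambda^{-1}g\le g'\le\Lambda g\quad\text{and}\quad\Lambda^{-1}\mu\le\mu'\le\Lambda\mu .
$$

\begin{theo}\label{main}
Let $M_1,\dots,M_N$ satisfy the assumptions of Theorem \ref{AC} with the same constants $C_D,C_P$, and let $M'$ be $\Lambda$-quasi-isometric to $M_1\times\dots\times M_N$. There are $\ep>0$ and $C$, depending only on $C_D$, $C_P$ and $\Lambda$, and not on $N$, such that
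$$
r_p(M')\le C\quad\text{for }2\le p\le2+\ep .
$$
\end{theo}

The case $N=1$ is Theorem \ref{AC}, which we use in the proof. For each fixed $N$ that theorem also applies to $M'$. What is new is the uniformity, both of the range and of the bound. Adding Theorem \ref{below}, we get

\begin{cor}
In the situation of Theorem \ref{main}, $(E_p)$ holds on $M'$ for $(2+\ep)'\le p\le2+\ep$, with constants independent of $N$.
\end{cor}

On the product itself no exponent is lost, and nothing is required of the factors.

\begin{theo}\label{tensor}
For $1<p<\infty$ and arbitrary manifolds $M_1,\dots,M_N$,
$$
r_p(M_1\times\dots\times M_N)\le C_p\max_i r_p(M_i).
$$
If $0$ is in the spectrum of the Laplacian of each factor, for instance if each satisfies $(D)$, then conversely $\max_ir_p(M_i)\le2\,r_p(M_1\times\dots\times M_N)$.
\end{theo}

For $p>2$, the best earlier bound of this generality that we know has $C_p\sqrt N$ in place of $C_p$. It comes from estimating the components one at a time, as in Wr\'obel \cite{W1}. Bounds for the full gradient that are free of the dimension go back to Stein \cite{St} for $\R^N$ and to Meyer \cite{Me} for the Gaussian measure; Theorem \ref{tensor} derives both from their one-dimensional cases. Such bounds are also known under positivity of a curvature or of a commutator \cite{Ba,W2}. Chen, Duong, Li and Yan \cite{CDLY} have now obtained them under the condition $|\nabla e^{-t\Delta}f|^2\le Ce^{-t\Delta}|\nabla f|^2$. These hypotheses give $(R_p)$ for every $p$. They therefore exclude factors with a finite critical exponent, such as the conical surfaces of Section \ref{secex}.

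Theorem \ref{tensor} rests on an analogue for gradients of Rosenthal's inequality \cite{Ro}. We denote by $\nabla_i$ the gradient along the $i$-th factor.

\begin{theo}\label{rosenthal}
Let $M=M_1\times\dots\times M_N$ be any product of manifolds and $2<p<\infty$. For all $f\in C_0^\infty(M)$,
$$
\|\nabla f\|_p\le C_p\Big(\|\Delta^{1/2}f\|_p+\big\|\max_i|\nabla_if|\big\|_p\Big).
$$
\end{theo}

By Theorem \ref{below} and duality, the two sides are in fact comparable. The picture for $p>2$ is thus as follows.
\begin{enumerate}
\item On an arbitrary product, $(R_p)$ is inherited from the factors with a loss $C_p$. Our proof gives $C_p=O(p^3)$ as $p\to\infty$. We do not know whether $C_p$ can be taken bounded.
\item Under $(D)$ and $(P_2)$ on the factors, a range $2\le p\le2+\ep$ survives quasi-isometry, uniformly in $N$. We do not determine the best $\ep$.
\item A bound on the Poincar\'e constant of the whole manifold guarantees no exponent $p>2$.
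\end{enumerate}

The idea of the proof is the following. The gradient along a set $S$ of factors commutes with the diffusion in the other factors, whatever the curvature. If $S$ is a sparse random set, this diffusion spreads mass almost as well as the full one. At the same time, the gradient along $S$ is a fixed fraction of the full gradient, unless one component dominates.

To use this, we compare a gradient with its regularisation at a scale depending on the point, as in the good lambda arguments of \cite{ACDH,AC}. A comparison of this kind without doubling was made in \cite{CDLY}, and the computation \eqref{TT} below is close to one in Lemma 3.1 there. We select the scale with the obstacle problem of \cite{CJLL}, whose authors credit the Euclidean model to Ouyang, Spector and Stockdale. On the discrete cube, random sets of coordinates and an analogue of Proposition \ref{diag} appear in Naor \cite{Na}, who deduces the latter from Lust-Piquard's Riesz transform inequality. The last step, quasi-isometry, uses the perturbation method of Meyers \cite{Ms}; see \cite{CDu} for its use on manifolds.

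\section{Square roots along the factors}

Let $M=M_1\times\dots\times M_N$, so that $\Delta=\Delta_1+\dots+\Delta_N$ with commuting terms. For $S\subset\{1,\dots,N\}$ put $\Delta_S=\sum_{i\in S}\Delta_i$ and $\nabla_S=(\nabla_i)_{i\in S}$. We fix $\sigma>0$ and work with
$$
L=\Delta+\sigma .
$$
The domain of $L^{1/2}$ is $W^{1,2}(M)$. On it, $\|L^{1/2}u\|_2^2=\|\nabla u\|_2^2+\sigma\|u\|_2^2$ and $\|\Delta_S^{1/2}u\|_2=\|\nabla_Su\|_2$. Until Section \ref{secqi}, $C$ denotes an absolute constant.

This section sets up the tools and applies them a first time, to prove

\begin{pro}\label{diag}
For $2<p<\infty$ and $F\in L^2\cap L^p$,
$$
\Big(\sum_i\|\Delta_i^{1/2}L^{-1/2}F\|_p^p\Big)^{1/p}\le C_p\|F\|_p .
$$
\end{pro}

\subsection{Resolvents and square roots}

Let $B$ be one of $\Delta_S$, $L-\Delta_S$. The semigroups $e^{-sB}$ and $e^{-sB^{1/2}}$ are symmetric and sub-Markovian, that is, positive and contractive on every $L^q$. The formula
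$B^{1/2}h=\frac1{2\sqrt\pi}\int_0^\infty(h-e^{-sB}h)s^{-3/2}ds$
gives, for $1\le q\le\infty$,
\begin{equation}\label{moment}
\|B^{1/2}h\|_q^2\le C\|h\|_q\|Bh\|_q,\qquad\|L^{1/2}h-\Delta^{1/2}h\|_q\le\sqrt\sigma\,\|h\|_q .
\end{equation}
Since $\sqrt\sigma L^{-1/2}$ is a contraction on $L^q$, the second inequality implies
\begin{equation}\label{shift}
\|\nabla L^{-1/2}F\|_q\le2\,r_q(M)\|F\|_q .
\end{equation}
Conversely, $\nabla L^{-1/2}F\to\nabla\Delta^{-1/2}F$ in $L^2$ as $\sigma\to0$. By Fatou's lemma, a bound for $\nabla L^{-1/2}$ that is uniform in $\sigma$ is a bound for $r_q(M)$.

For $j\in\mathbb Z$ set
$$
T_j^S=\big(1+4^j(L-\Delta_S)\big)^{-1},\quad T_j=T_j^\emptyset,\quad K_j=L^{-1/2}(1-T_j)=4^jL^{1/2}T_j .
$$
The operators $T_j^S$ are symmetric and sub-Markovian. They are averages of ergodic means, so the Hopf--Dunford--Schwartz maximal theorem gives
\begin{equation}\label{max}
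\big\|\sup_jT_j^S|h|\big\|_q\le C\|h\|_q,\qquad 2\le q\le\infty .
\end{equation}
As $T_j^S$ acts only on the variables outside $S$,
\begin{equation}\label{commute}
|\nabla_ST_j^Su|\le T_j^S|\nabla_Su|,\qquad u\in W^{1,2}(M).
\end{equation}

The next lemma takes the place of off-diagonal estimates.

\begin{lem}\label{mass}
If $b\in W^{1,2}(M)$ vanishes outside a set $\Omega$ of finite measure, then
$\|L^{1/2}b\|_1\le2\mu(\Omega)^{1/2}\|L^{1/2}b\|_2$.
\end{lem}

\paragraph{Proof:} Let $Q_s=e^{-sL^{1/2}}$. Since $b\in L^1$ and $Q_s$ does not increase mass,
$$
\int_{M\setminus\Omega}|b-Q_sb|\,d\mu\le\int_{M\setminus\Omega}Q_s|b|\,d\mu\le\int_\Omega\big(|b|-Q_s|b|\big)\,d\mu .
$$
Now $\|L^{1/2}|b|\|_2\le\|L^{1/2}b\|_2$, hence
$$
\|b-Q_sb\|_1\le\mu(\Omega)^{1/2}\big(\|(1-Q_s)b\|_2+\|(1-Q_s)|b|\|_2\big)\le2s\,\mu(\Omega)^{1/2}\|L^{1/2}b\|_2 .
$$
Divide by $s$ and use Fatou's lemma as $s\to0$.

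\subsection{A Whitney lemma without doubling}

We quote \cite[Theorem 1.3]{CJLL}. Let $A$ be self-adjoint, bounded below by a positive constant, with $e^{-tA}$ sub-Markovian, and let $0\le f\in L^1\cap L^2$. Then $f=A\rho+m$, where $0\le\rho\in\mathrm{Dom}(A)$, $0\le m\le1$, and both $\|m\|_1$ and $\mu\{\rho>0\}$ are at most $\|f\|_1$.

Take $A=L^{1/2}$ and $f=\delta^{-1}\one_E$, with $\mu(E)<\infty$ and $0<\delta<1$. We get
\begin{equation}\label{obstacle}
\begin{gathered}
\delta^{-1}\one_E=L^{1/2}\rho+m,\qquad\rho\ge0,\qquad0\le m\le1,\\
\|m\|_1\le\frac{\mu(E)}\delta,\qquad\mu\{\rho>0\}\le\frac{\mu(E)}\delta,\qquad\|L^{1/2}\rho\|_2\le\frac{2\mu(E)^{1/2}}\delta .
\end{gathered}
\end{equation}
One should think of $\rho(x)$ as the scale at which the density of $E$ around $x$ drops to $\delta$.

\begin{lem}\label{whitney}
The sets $E_j=E\cap\{2^{j-1}<\rho\le2^j\}$, $j\in\mathbb Z$, partition $E$ up to a null set, and have the following properties.
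\begin{enumerate}
\item For every $S$, the function $G^S=\sum_jT_j^S\one_{E_j}$ satisfies $\|G^S\|_1\le\mu(E)$ and
\begin{equation}\label{spread}
\|G^S\|_2^2\le C\delta\,\mu(E)+C\mu(E)^{1/2}\|\Delta_S^{1/2}L^{-1/2}\one_E\|_2 .
\end{equation}
\item Let $D$ be $\nabla$ or one of the $\Delta_i^{1/2}$. If $F_j\in L^2$ and $|F_j|\le1$ for all $j$, then
\begin{equation}\label{local}
\sum_j\int_{E_j}|DK_jF_j|\,d\mu\le\frac C\delta\,\mu(E).
\end{equation}
\end{enumerate}
\end{lem}

\paragraph{Proof:} Apply the sub-Markovian operator $J_t=(1+tL^{1/2})^{-1}$ to \eqref{obstacle}:
$$
\delta^{-1}J_t\one_E=\frac{\rho-J_t\rho}t+J_tm\le\frac\rho t+1 .
$$
Letting $t\to0$ gives $\one_E\le\delta$ on $\{\rho=0\}$. Thus $\rho>0$ almost everywhere on $E$, and the $E_j$ form a partition.

On non-negative functions we have $s^2(1+s^24^jL)^{-1}\ge T_j$ for $s\ge1$, and therefore
$$
J_{2^j}=\frac2\pi\int_0^\infty(1+s^24^jL)^{-1}\frac{ds}{1+s^2}\ge\frac18\,T_j .
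$$
It follows that
\begin{equation}\label{density}
T_j\one_E\le16\,\delta\quad\text{on }E_j .
\end{equation}

We prove 1. The $L^1$ bound is clear. For $l<j$, the resolvent identity gives
$$
T_j^ST_l^S=\frac{4^jT_j^S-4^lT_l^S}{4^j-4^l}\le\frac43\,T_j^S
$$
on non-negative functions. Also $\|T_j^Sh\|_2^2\le\langle T_j^Sh,h\rangle$. Expanding the square and using \eqref{density},
\begin{equation}\label{TT}
\|G^S\|_2^2\le\frac83\sum_j\int_{E_j}T_j^S\one_E\,d\mu\le C\delta\,\mu(E)+C\int_E\sup_j|(T_j^S-T_j)\one_E|\,d\mu .
\end{equation}
So \eqref{spread} will follow from
\begin{equation}\label{diff}
\big\|\sup_j|(T_j^S-T_j)h|\big\|_2\le C\|\Delta_S^{1/2}L^{-1/2}h\|_2 .
\end{equation}
Let $0\le\xi_S\le\xi$ be the joint spectral variables of $\Delta_S$ and $L$. Write $h=h_1+h_2$, where $h_1$ is the spectral projection of $h$ on $\{\xi_S>\xi/2\}$. Then $\|h_1\|_2^2\le2\|\Delta_S^{1/2}L^{-1/2}h\|_2^2$, and \eqref{max} takes care of $h_1$. On $\{\xi_S\le\xi/2\}$, the symbol of $T_j^S-T_j$ is
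$$
\frac{4^j\xi_S}{(1+4^j(\xi-\xi_S))(1+4^j\xi)}\le\frac{2\xi_S}\xi\cdot\frac{4^j\xi}{(1+4^j\xi)^2}.
$$
The sum over $j$ of the squares is at most $C\xi_S/\xi$. Bounding the supremum by the square function takes care of $h_2$, and \eqref{diff} is proved.

We turn to 2. Let $0\le\varphi\le1$ be a $4$-Lipschitz function equal to $1$ on $[\frac12,1]$ and to $0$ outside $(\frac14,2)$. Put
$$
\chi_j=\varphi(2^{-j}\rho),\qquad w_j=\mu\{\chi_j\ne0\}+4^j\|\nabla\chi_j\|_2^2 .
$$
The sets $\{2^{j-2}<\rho<2^{j+1}\}$ overlap at most three times, so \eqref{obstacle} gives $\sum_jw_j\le C\delta^{-2}\mu(E)$. By the Cauchy--Schwarz inequality, it is enough to show that
\begin{equation}\label{onej}
\int_{E_j}|DK_jF_j|^2\,d\mu\le Cw_j .
\end{equation}

Fix $j$ and drop it from $\chi_j$ and $w_j$. We have $|L^{1/2}K_jF_j|\le2$, and $|K_jF_j|\le C2^j$ by \eqref{moment}. So a fixed multiple $v$ of $K_jF_j$ satisfies $|v|\le2^j$ and $|L^{1/2}v|\le1$. Set
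$$
b=\chi^2v\in W^{1,2}(M),\qquad X^2=\int\chi^2\big(|\nabla v|^2+\sigma v^2\big)\,d\mu .
$$
The Leibniz rule gives $\|L^{1/2}b\|_2\le X+2\sqrt w$. By Lemma \ref{mass},
$$
X^2=\langle L^{1/2}v,L^{1/2}b\rangle-2\int\chi v\,\nabla v\cdot\nabla\chi\,d\mu\le2\sqrt w\,(X+2\sqrt w)+2X\sqrt w .
$$
Hence $X\le5\sqrt w$. Since $\chi=1$ on $E_j$, this is \eqref{onej} for $D=\nabla$.

Now let $D=\Delta_i^{1/2}$. We already know that $\|Db\|_2\le7\sqrt w$. The function $v-b$ vanishes on $E_j$, and $|v-b|\le2^j(1-\chi^2)$ everywhere. On $E_j$ we therefore have
$$
|(1-e^{-sD})(v-b)|\le2^je^{-sD}(1-\chi^2)\le2^j(1-e^{-sD})(\chi^2).
$$
Dividing by $s$ and letting $s\to0$, we get $|D(v-b)|\le2^j|D(\chi^2)|$ on $E_j$. The right-hand side has $L^2$ norm at most $2\sqrt w$, and \eqref{onej} follows.

\subsection{A good lambda inequality}

For $2<p<\infty$ put $\eta_p=\big(\frac{p-2}{8(p-1)}\big)^{1/2}$.

\begin{lem}\label{good}
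Let $f\in L^p(\nu)$ and $H\in L^p(\nu')$ be non-negative functions on two $\sigma$-finite measure spaces, and let $A\ge1$. Assume that for all $\lambda,a>0$, with $E=\{f>\lambda\}$,
\begin{equation}\label{hyp}
\begin{split}
\int(f-\lambda)_+\,d\nu\le{}&\eta_p\,\nu(E)^{1/2}\|(f-\lambda)_+\|_2\\
&+A\Big(a\,\nu(E)+\nu(E)^{1/2}\|H\one_{\{H>a\}}\|_2\Big).
\end{split}
\end{equation}
Then $\|f\|_p\le C_pA\|H\|_p$, with $C_p\le Cp$ for $p\ge3$.
\end{lem}

\paragraph{Proof:} Let $I=\|f\|_p^p$ and $\gamma=1/(4A(p-1))$. Take $a=\gamma\lambda$, multiply \eqref{hyp} by $\lambda^{p-2}$ and integrate over $\lambda>0$. The left-hand side becomes $I/(p(p-1))$. On the right we use the Cauchy--Schwarz inequality and the identities
\begin{gather*}
\int_0^\infty\lambda^{p-1}\nu(E)\,d\lambda=\frac Ip,\qquad
\int_0^\infty\lambda^{p-3}\|(f-\lambda)_+\|_2^2\,d\lambda=\frac{2I}{p(p-1)(p-2)},\\
\int_0^\infty\lambda^{p-3}\|H\one_{\{H>\gamma\lambda\}}\|_2^2\,d\lambda=\frac{\gamma^{2-p}}{p-2}\|H\|_p^p .
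\end{gather*}
This gives
$$
\frac I{p(p-1)}\le\Big(\frac12+\frac14\Big)\frac I{p(p-1)}+A\Big(\frac{\gamma^{2-p}\,I\,\|H\|_p^p}{p(p-2)}\Big)^{1/2}.
$$
Since $I<\infty$, we obtain $I\le\frac p{p-2}\gamma^{-p}\|H\|_p^p$, which is the assertion.

\bigskip

We shall check \eqref{hyp} through the following remark. If $E=\{f>\lambda\}$, $G\ge0$ and $\|G\|_1\le\nu(E)$, then $\int Gf\,d\nu\le\lambda\nu(E)+\int G(f-\lambda)_+\,d\nu$. Hence
\begin{equation}\label{subtract}
\int(f-\lambda)_+\,d\nu\le\int G\,(f-\lambda)_+\,d\nu+\Big(\int_Ef\,d\nu-\int Gf\,d\nu\Big).
\end{equation}

\subsection{Proof of Proposition \ref{diag}}

Put $f_i=\Delta_i^{1/2}L^{-1/2}F$. We may assume that $f_i\in L^p$. Indeed, by \eqref{moment} this is true when $F$ is replaced by $\prod_i(1+t\Delta_i)^{-1}F$, and Fatou's lemma lets $t\to0$ at the end.

Fix $\lambda,a>0$. Apply Lemma \ref{whitney} to each set $E^i=\{|f_i|>\lambda\}$, and let $G^i=\sum_jT_j\one_{E^i_j}$. By \eqref{spread} with $S=\emptyset$, we can choose $\delta=c\eta_p^2$, with $c$ absolute, so that $\|G^i\|_2\le\eta_p\mu(E^i)^{1/2}$.

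Write $F=F^0+F^1$ with $F^1=F\one_{\{|F|>a\}}$. For every $j$,
$$
f_i=T_jf_i+\Delta_i^{1/2}K_jF^0+(1-T_j)\Delta_i^{1/2}L^{-1/2}F^1 .
$$
Take absolute values, integrate on $E_j^i$ and sum over $j$. By \eqref{local} and \eqref{max},
$$
\int_{E^i}|f_i|\,d\mu\le\int G^i|f_i|\,d\mu+\frac{Ca}\delta\mu(E^i)+C\mu(E^i)^{1/2}\|\Delta_i^{1/2}L^{-1/2}F^1\|_2 .
$$
Now sum over $i$, noting that $\sum_i\|\Delta_i^{1/2}L^{-1/2}F^1\|_2^2\le\|F^1\|_2^2$. In view of \eqref{subtract}, the function $f(i,x)=|f_i(x)|$ on $\{1,\dots,N\}\times M$ satisfies \eqref{hyp} with $H=|F|$ and $A=C/\delta$. Lemma \ref{good} completes the proof.

\paragraph{Remark} Group the factors in $S$ into a single one and apply the proposition twice. This shows that $B_S=1-\Delta_SL^{-1}$, which is a contraction on $L^2$, satisfies
\begin{equation}\label{BS}
\|B_SF\|_p\le C_p\|F\|_p,\qquad2<p<\infty .
\end{equation}
This consequence is known from the joint functional calculus; see \cite{W1}.

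\section{$(R_p)$ on products for $p>2$}

We prove Theorems \ref{rosenthal}, \ref{tensor} and \ref{main}, in this order. The first follows from the next proposition by letting $\sigma\to0$ and using \eqref{moment}.

\begin{pro}\label{ros}
Let $2<p<\infty$ and $u\in W^{1,2}(M)$. Put $F=L^{1/2}u$ and $Y=\max_i|\nabla_iu|$. Then
$\|\nabla u\|_p\le C_p(\|F\|_p+\|Y\|_p)$.
\end{pro}

\subsection{A Rosenthal inequality for the gradient}

We may assume that $F,Y\in L^p$. Then $f=|\nabla u|\le\sqrt N\,Y$ is in $L^p$. Let $S$ be a random set containing each index independently with probability $\kappa$, to be chosen. We write $\EE$ for the expectation.

\paragraph{Step 1: the gradient along $S$.} Set $Z_S=\big||\nabla_Su|-\sqrt\kappa f\big|$. Where $f>0$,
$$
Z_S\le\frac1{\sqrt\kappa f}\Big|\sum_i(\one_{\{i\in S\}}-\kappa)|\nabla_iu|^2\Big| .
$$
The terms of the sum are independent and centred, and $\sum_i|\nabla_iu|^4\le Y^2f^2$. Symmetrisation and Khintchine's inequality give, at almost every point,
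\begin{equation}\label{Z}
(\EE Z_S^p)^{1/p}\le C\sqrt{p/\kappa}\;Y .
\end{equation}

\paragraph{Step 2: the high frequencies.} For fixed $S$, define
$$
U_j=\nabla_SK_j(1+T_j)(1-T_j^S),\qquad V_j=\nabla_SK_jT_jT_j^S .
$$
We have $K_j(1+T_j)=L^{-1/2}(1-T_j^2)$. Since $1-T_j^S=4^jLB_ST_j^S$, we also have $K_jT_jT_j^SB_S=L^{-1/2}T_j^2(1-T_j^S)$. Consequently
\begin{equation}\label{split}
\nabla_S(1-T_j^S)L^{-1/2}=U_j+V_jB_S .
\end{equation}
By the spectral theorem,
$$
\sum_j\|V_jh\|_2^2\le\sum_j\|(1-T_j)T_jh\|_2^2\le C\|h\|_2^2 ,
$$
so $h\mapsto\sup_j|V_jh|$ is bounded on $L^2$. The maximal operator of the left-hand side of \eqref{split} is bounded on $L^2$ by \eqref{commute} and \eqref{max}. By difference,
\begin{equation}\label{UV}
\big\|\sup_j|U_jh|\big\|_2+\big\|\sup_j|V_jh|\big\|_2\le C\|h\|_2 .
\end{equation}

\paragraph{Step 3: conclusion.} By \eqref{split} and \eqref{commute},
$$
|\nabla_Su|\le T_j^S|\nabla_Su|+|U_jF|+|V_jB_SF| .
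$$
With $Z_S^*=Z_S+\sup_jT_j^SZ_S$, this gives, for every $j$,
\begin{equation}\label{point}
\sqrt\kappa\,\big(f-T_j^Sf\big)\le Z_S^*+|U_jF|+|V_jB_SF| .
\end{equation}

Put $H_S=Z_S^*+|F|+|B_SF|$. Fix $\lambda,a>0$ and apply Lemma \ref{whitney} to $E=\{f>\lambda\}$. Note that $E$ and the $E_j$ do not depend on $S$. Integrate \eqref{point} on $E_j$ and sum over $j$. Split each of $Z_S^*$, $F$, $B_SF$ into its parts on $\{H_S\le a\}$ and on $\{H_S>a\}$. The bounded parts of $F$ and $B_SF$ are estimated by \eqref{local}, their other parts by \eqref{UV}, and $Z_S^*$ directly. We obtain
\begin{equation}\label{fixedS}
\int_Ef\,d\mu-\int G^Sf\,d\mu\le\frac C{\delta\sqrt\kappa}\Big(a\,\mu(E)+\mu(E)^{1/2}\|H_S\one_{\{H_S>a\}}\|_2\Big).
\end{equation}

Let $G=\EE G^S$, so that $\|G\|_1\le\mu(E)$. Since $\EE\Delta_S=\kappa\Delta$, we have
$\EE\|\Delta_S^{1/2}L^{-1/2}\one_E\|_2^2\le\kappa\,\mu(E)$. Then \eqref{spread} yields
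$$
\|G\|_2^2\le C(\delta+\sqrt\kappa)\,\mu(E).
$$
Choose $\delta=\sqrt\kappa=c\eta_p^2$ so that the right-hand side is at most $\eta_p^2\mu(E)$. Take the expectation of \eqref{fixedS} and use \eqref{subtract}. The result is \eqref{hyp}, where $H(S,x)=H_S(x)$ and $\nu'$ is the product of the law of $S$ with $\mu$. By Lemma \ref{good}, \eqref{max}, \eqref{BS} and \eqref{Z},
$$
\|f\|_p\le C_p\big(\EE\|H_S\|_p^p\big)^{1/p}\le C_p\big(\|F\|_p+\|Y\|_p\big).
$$
Proposition \ref{ros} is proved.

\subsection{From the factors to the product}

We prove Theorem \ref{tensor}. For $p\le2$, the first assertion follows from Theorem \ref{below}, because $r_p(M_i)$ is bounded below in terms of $p$. To see the latter, the case $p=2$ being trivial, fix a point of $M_i$ and use test functions that are concentrated near it and oscillate rapidly along one coordinate. They show that the best constant in $\|\nabla h\|_p^2\le A\|h\|_p\|\Delta h\|_p$ is at least $1$, and \eqref{moment} gives $A\le Cr_p(M_i)^2$.

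Let $p>2$, $F\in L^2\cap L^p$ and $u=L^{-1/2}F$. By Fubini's theorem, $\|\nabla_iu\|_p\le r_p(M_i)\|\Delta_i^{1/2}u\|_p$. Proposition \ref{diag} then gives
$$
\big\|\max_i|\nabla_iu|\big\|_p\le\Big(\sum_i\|\nabla_iu\|_p^p\Big)^{1/p}\le C_p\max_ir_p(M_i)\,\|F\|_p .
$$
Insert this in Proposition \ref{ros}, use the same lower bound on $r_p(M_i)$, and let $\sigma\to0$. This proves the first assertion.

For $p\ge3$, the parameters $\delta$ and $\kappa$ can be taken absolute. The constant is then $O(p)$ in Proposition \ref{diag} and $O(p^2)$ in \eqref{BS}, hence $O(p^3)$ in the end.

For the converse, write $M=M_i\times P$. As $0$ is in the spectrum of $\Delta_P$, there are compactly supported Lipschitz functions $h_n\ge0$ on $P$ with $\|h_n\|_2=1$ and $\|\nabla h_n\|_2\to0$. (Under $(D)$, normalised cut-offs of large balls will do.) Let $\varphi_n=h_n^{2/p}$ and $\psi_n=h_n^{2/p'}$. By the symmetry of the heat kernel and the arithmetic-geometric mean inequality,
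$$
1\ge\langle e^{-t\Delta_P}\varphi_n,\psi_n\rangle\ge\langle e^{-t\Delta_P}h_n,h_n\rangle\longrightarrow1 .
$$
For $F\in L^2\cap L^p(M_i)$, the functions
$$
u_n=\int_PL^{-1/2}(F\otimes\varphi_n)\,\psi_n\,d\mu_P=\int_0^\infty\langle e^{-t\Delta_P}\varphi_n,\psi_n\rangle\,e^{-t(\Delta_i+\sigma)}F\,\frac{dt}{\sqrt{\pi t}}
$$
therefore converge in $L^2(M_i)$ to $(\Delta_i+\sigma)^{-1/2}F$. By \eqref{shift}, $\|\nabla u_n\|_p\le2r_p(M)\|F\|_p$. Letting $n\to\infty$ and then $\sigma\to0$ gives $r_p(M_i)\le2r_p(M)$.

\subsection{From the product to quasi-isometric manifolds}\label{secqi}

We prove Theorem \ref{main}. Constants may now depend on $C_D$, $C_P$ and $\Lambda$. Let $M$ be the product and $p=2+\min(\ep_0/2,1)$. Theorems \ref{below}, \ref{AC} and \ref{tensor} give $r_p(M)+r_{p'}(M)\le C$. Hence, by \eqref{shift}, the $L^2$ isometry
$$
\RR F=\big(dL^{-1/2}F,\ \sqrt\sigma L^{-1/2}F\big)
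$$
and its adjoint have norm at most $C$ on $L^p$.

Let $L'=\Delta'+\sigma$ on $M'$, and let $\Theta=L'^{1/2}L^{-1/2}$, an isomorphism from $L^2(\mu)$ onto $L^2(\mu')$. With $W=\Theta^*\Theta$,
\begin{equation}\label{factor}
dL'^{-1/2}=(dL^{-1/2})\,W^{-1}\,\Theta^* .
\end{equation}

We first bound $W^{-1}$. Comparing the two energy forms, we find $W=\RR^*\mathcal A\RR$, where $\mathcal A$ is a field of symmetric endomorphisms with $\Lambda^{-2}\le\mathcal A\le\Lambda^2$. So $1-\Lambda^{-2}W$ has norm at most $1-\Lambda^{-4}$ on $L^2$, and at most $C$ on $L^p$. By the Riesz--Thorin theorem, its norm on $L^q$ is at most $1-\Lambda^{-4}/2$ for some $q\in(2,p]$ depending only on $C_D,C_P,\Lambda$. The Neumann series gives $\|W^{-1}\|_{q\to q}\le C$.

Next we bound $\Theta^*$ on $L^q$. Let $F\in L^2\cap L^q$, $f=\Theta^*F$, $\lambda>0$ and $E=\{f>\lambda\}$. Pairing \eqref{obstacle}, for $\delta=\frac12$, with $f$ gives
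$$
\int_Ef\,d\mu-\int\frac m2\,f\,d\mu=\frac12\int F\,L'^{1/2}\rho\,d\mu' .
$$
By quasi-isometry, $\|L'^{1/2}\rho\|_2\le C\mu(E)^{1/2}$. Lemma \ref{mass}, applied on $M'$, then gives $\|L'^{1/2}\rho\|_1\le C\mu(E)$. Using \eqref{subtract} with $G=m/2\le\frac12$, we get for all $a>0$
$$
\int(f-\lambda)_+\,d\mu\le C\Big(a\,\mu(E)+\mu(E)^{1/2}\|F\one_{\{|F|>a\}}\|_2\Big).
$$
A fortiori, the functions $\min(f_+,n)\in L^q$ satisfy \eqref{hyp} with $H=|F|$. Apply Lemma \ref{good}, let $n\to\infty$, and do the same for $-F$. This yields $\|\Theta^*F\|_q\le C\|F\|_q$.

All three factors in \eqref{factor} are now bounded on $L^q$, uniformly in $\sigma$ and $N$. Hence $r_q(M')\le C$, and interpolation with $L^2$ proves Theorem \ref{main} with $\ep=q-2$.

\section{Proof of Proposition \ref{counter}}\label{secex}

The example is the product of a conical surface with a Euclidean space of large dimension. The role of the Euclidean factor is to reduce the Poincar\'e constant.

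\begin{lem}\label{hide}
If $X$ satisfies $(D)$ and $(P_2)$, then for $n$ large enough $X\times\R^n$ satisfies $(P_2)$ with $C_P=1$.
\end{lem}

\paragraph{Proof:} Here $C$ depends only on the constants $C_D,C_P$ of $X$. These are invariant under scaling, so it suffices to treat the ball $\mathcal B$ of radius $1$ centred at $(x_0,0)$. Write $d(x)=d(x,x_0)$ and $s=(1-d^2)^{1/2}$. Integrals on $X$ are taken over $\{d<1\}$.

For a smooth $f$, let $h(x)$ be the mean of $f(x,s(x)\zeta)$ over $|\zeta|<1$. The Payne--Weinberger inequality \cite{PW} bounds the Poincar\'e constant of a convex set by $\mathrm{diam}^2/\pi^2$. Applied on each slice, it gives
$$
\int_{\mathcal B}|f-h|^2\le\frac4{\pi^2}\int_{\mathcal B}|\nabla f|^2 .
$$
Since $1+|\nabla s|^2\le s^{-2}$, we also have $\omega_n\int|\nabla h|^2s^{n+2}\le\int_{\mathcal B}|\nabla f|^2$, where $\omega_n$ is the volume of the unit ball of $\R^n$. Now $f-h$ is orthogonal to the functions of $x$, and $4/\pi^2<1/2$. So it is enough to find a constant $c$ with
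\begin{equation}\label{weighted}
\int|h-c|^2s^n\le\frac12\,\mathcal E,\qquad\text{where }\ \mathcal E=\int|\nabla h|^2s^{n+2}.
\end{equation}

Let $\theta=A/\sqrt n\le\frac14$, with $A$ to be chosen. Take for $c$ the mean of $h$ on $B(x_0,\theta)$; we may assume $c=0$. On this ball $s^{n+2}\ge e^{-2A^2}$, so
\begin{equation}\label{centre}
\int_{\{d<\theta\}}h^2s^n\le C\theta^2e^{2A^2}\mathcal E .
\end{equation}

Suppose now that $\theta\le d(x)<1$. For $k\ge0$ let $\ell_k(x)=2^{-k}\theta(1-d(x))$. Let $B_k$ be the ball of radius $\ell_k(x)$ whose centre lies at distance $\ell_k(x)$ from $x$ on a fixed minimising geodesic to $x_0$. These balls decrease, their closures shrink to $x$, and $s\ge s(x)$ on each of them. On $\frac12B_0$ we even have
$$
s^2\ge s(x)^2+\tfrac12d(x)\ell_0(x)\ge(1+\theta^2/4)\,s(x)^2 .
$$
Write $h(x)-h_{\frac12B_0}$ as a telescoping sum of means. Using $(D)$, $(P_2)$, the Cauchy--Schwarz inequality and $\ell_0\le\theta s$, we get
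$$
h(x)^2s(x)^n\le Ce^{-A^2/16}\,\mathcal M_0(h^2s^n)(x)+C\theta^2\sum_{k\ge0}2^{-k}\mathcal M_k\big(|\nabla h|^2s^{n+2}\big)(x).
$$
Here $\mathcal M_k$ is the mean over $B(x,2\ell_k(x))$. On that ball, $\ell_k$ stays within a factor $2$ of $\ell_k(x)$. By $(D)$ and Fubini's theorem, the $\mathcal M_k$ are therefore uniformly bounded on $L^1$. Integrating and adding \eqref{centre}, we obtain
$$
\int h^2s^n\le Ce^{-A^2/16}\int h^2s^n+\frac{CA^2e^{2A^2}}n\,\mathcal E .
$$
Choosing first $A$ and then $n$ large proves \eqref{weighted}, and the lemma.

\bigskip

Given $p>2$, pick $k>1$ with $\frac1k+\frac2p<1$. Let $X$ be the plane with the metric $dr^2+a(r)^2d\phi^2$, where $a$ is smooth, $r\le a(r)\le kr$, $a(r)=r$ near $0$, and $a(r)=kr$ for $r\ge1$. Being quasi-isometric to $\R^2$, the surface $X$ satisfies $(D)$ and $(P_2)$; see \cite{SC}. Let $M=X\times\R^n$ with $n$ given by Lemma \ref{hide}. Then $M$ satisfies $(D)$, and $(P_2)$ with $C_P=1$.

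The failure of $(R_p)$ is the phenomenon found on cones by Li \cite{Li}, and can be checked directly. Let $\psi>0$ solve $a\psi'=\psi$ on $(0,\infty)$. Then $\psi(r)\cos\phi$ is a smooth non-constant harmonic function on $X$, and $\psi$ is a multiple of $r^{1/k}$ for $r\ge1$. Take $\chi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$ and set
$$
f_R=\psi(r)\cos\phi\;\chi(r/R)\,\chi(|y|/R),\qquad y\in\R^n,\quad R\ge1 .
$$
With constants independent of $R$,
$$
\|\nabla f_R\|_p\ge cR^{n/p},\qquad\|f_R\|_p+R^2\|\Delta f_R\|_p\le CR^{\frac1k+\frac{n+2}p}.
$$
If $(R_p)$ held, \eqref{moment} would give $1\le CR^{\frac1k+\frac2p-1}$, which is false for large $R$. This proves Proposition \ref{counter}.

\end{document}
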